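\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Spv}{\mathrm{Sp}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qpbar}{\bar{\mathbb{Q}}_p}

\begin{document}

\title[Finite degree components of the eigencurve]{A short proof that finite degree components of the eigencurve are finite over the weight space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hattori and Newton proved that an irreducible component of the Coleman--Mazur eigencurve which has finite degree over the weight space is finite over it. We give a short proof, for every prime $p$ and every tame level. Like theirs, it uses the properness theorem of Diao and Liu. Their use of newforms, of induction on the tame level and of the $p$-adic Riemann existence theorem is replaced by the characteristic polynomial of one Hecke operator acting on the structure sheaf of the component.
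\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, a positive integer $N$ not divisible by $p$, and an algebraic closure $\Qpbar$ of $\bQ_p$ with its absolute value $|\cdot|$. Write $\cW$ for the rigid analytic space over $\bQ_p$ of continuous characters of $\bZ_p^\times$; it is a finite disjoint union of open unit discs. The systems of Hecke eigenvalues of finite slope overconvergent modular forms of tame level $N$ are the points of a reduced rigid curve $\cC_N$, the eigencurve \cite{CM,Buz}, which comes with a weight map $\kappa:\cC_N\to\cW$.

An irreducible component $C$ of $\cC_N$ has \textit{finite degree} if every fiber of $C\to\cW$ has finite degree. No quasi-compactness is assumed, so a priori the slope could tend to infinity on some sheet of $C$ as the weight approaches a point of $\cW$. Chenevier predicted that this does not happen, and that the reason should be the \textit{properness} of $\cC_N$ in the sense of Buzzard and Calegari \cite{BC}, that is, the extension of maps from a punctured disc across the puncture (see \cite[\S1]{HN}). Properness was established by Diao and Liu \cite{DL}, and Hattori and Newton then confirmed the prediction.

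\begin{thm}[{\cite[Theorem 1.1]{HN}}]\label{main}
If an irreducible component $C$ of $\cC_N$ has finite degree, then $\kappa:C\to\cW$ is a finite morphism.
\end{thm}

Since then Ye \cite{Ye} has given a second proof of properness, and Diao and Yao \cite{DY} have shown for odd $p$ that components which are finite over $\cW$ are ordinary (see \S\ref{SecApp}). For the step from finite degree to finiteness, we know of no proof other than that of \cite{HN}. The step is not formal: a proper curve of finite degree over $\cW$ need not be finite (Remark \ref{example}).

The purpose of this paper is to give a short proof of Theorem \ref{main}. We keep the plan of Hattori and Newton, which is to parametrize the sheets of $C$ near a given weight by punctured discs and then to quote the theorem of Diao and Liu. The work lies in finding these discs. In \cite{HN} they are first found on a spectral curve, by the $p$-adic Riemann existence theorem \cite{Lut,Ram} and a descent from $\mathbb{C}_p$. They are then lifted to $C$ away from two successive discrete subsets, which are filled in afterwards. The lifting needs a Hecke operator with a simple eigenvalue on a space of modular forms, and this calls for classical newforms on $C$, a separate treatment of old components and an induction on $N$. We need none of these steps. Besides properness, we use only the basic properties of the eigencurve recalled in \S\ref{SecEig}.

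Here is the argument. Over a small punctured disc around a given weight, $C$ is finite flat. Choose a Hecke operator which separates the points of one unramified fiber, and take its characteristic polynomial on $\kappa_*\cO_C$. Since we work with functions on $C$, multiplicities in spaces of modular forms play no role, and the discriminant is non-zero. Since Hecke eigenvalues are bounded, the polynomial extends over the puncture. Puiseux's theorem splits it after a ramified base change, and its roots give the required discs (Proposition \ref{split}). Properness then bounds the slopes near the given weight.

The individual tools are well known. Extending the symmetric functions of a bounded function over a puncture is a classical device for Riemann surfaces \cite[\S8]{For}. Boundedness is used to extend families over a puncture in \cite{BC} and \cite[\S2]{DL}, and a single Hecke operator is used to separate eigenforms in \cite[Sublemma 6.2.3]{CM} and \cite[\S5]{HN}. Our contribution is to apply them directly to $\cO_C$.

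\section{Coverings of a punctured disc}

Throughout, $K$ and $L$ denote finite extensions of $\bQ_p$ in $\Qpbar$. A \textit{geometric point} of a rigid space over $K$ is a $\Qpbar$-valued point over $K$. Put $D_K=\Spv(K\langle t\rangle)$ and $D_K^\times=D_K\setminus\{0\}$.

A bounded analytic function on $D_K^\times$ lies in $K\langle t\rangle$. Indeed, if $\sum_{i\in\bZ}b_it^i$ is bounded by $M$, then $|b_i||p|^{mi}\leq M$ for all $m\geq0$, so that $b_i=0$ for $i<0$. We also need the following weak form of Puiseux's theorem.

\begin{lem}\label{Puiseux}
Let $P\in K\langle t\rangle[S]$ be monic. There are a finite extension $L/K$ and a morphism $u:D_L\to D_K$ with finite fibers and $u(0)=0$ such that $u^*P=\prod_i(S-r_i)$ with $r_i\in\cO(D_L)$.
\end{lem}
\begin{proof}
Let $A'$ be the integral closure of $K\langle t\rangle$ in a splitting field of $P$. As $K\langle t\rangle$ is a principal ideal domain of characteristic zero, $A'$ is a Dedekind domain finite over it. Thus $\Spv(A')$ is a smooth affinoid curve, finite and surjective over $D_K$, on which $P$ splits. Choose an $L$-rational point of $\Spv(A')_L$ above $0$, for a suitable $L$. By the inverse function theorem (see \cite[\S7.3.3]{BGR}), a rescaled local parameter identifies a neighborhood of this point with $D_L$. Let $u$ be the projection from this neighborhood to $D_K$.
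\end{proof}

\begin{prop}\label{split}
Let $\pi:X\to D_K^\times$ be a finite morphism, with $X$ reduced and of pure dimension one. Suppose that any two distinct geometric points in the same fiber of $\pi$ are separated by a bounded analytic function on $X$. Then there are a finite extension $L/K$ and a morphism $u:D_L\to D_K$ with $u^{-1}(0)=\{0\}$ such that $X\times_{D_K^\times}D_L^\times$ is isomorphic over $D_L^\times$ to a finite disjoint union of copies of $D_L^\times$.
\end{prop}
\begin{proof}
Let $\Spv(A)$ be one of the annuli $|p|^m\leq|t|\leq1$ which exhaust $D_K^\times$, and let $\Spv(B)$ be its inverse image in $X$. The ring $B$ is reduced and none of its minimal primes is maximal, so it is torsion-free, and hence free, over the principal ideal domain $A$. Therefore $\pi_*\cO_X$ is locally free of some constant rank $d$. Moreover, $B\otimes_A\Frac(A)$ is reduced, hence \'etale over the field $\Frac(A)$ of characteristic zero. So the discriminant of $B/A$ is non-zero, and some geometric fiber of $\pi$ consists of $d$ distinct points $z_1,\ldots,z_d$.

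By hypothesis, each condition $h(z_i)=h(z_j)$ with $i\neq j$ defines a proper subspace of the $K$-vector space of bounded functions on $X$. As $K$ is infinite, some bounded function $h$ lies in none of these subspaces. Let
\[
P(S)=\det(S-h\mid\pi_*\cO_X)\in\cO(D_K^\times)[S].
\]
At each geometric point of $D_K^\times$ the roots of $P$ are values of $h$. Hence the coefficients of $P$ are bounded, and $P\in K\langle t\rangle[S]$. Its discriminant $\Delta\in K\langle t\rangle$ is non-zero, because $P$ specializes to $\prod_i(S-h(z_i))$.

Apply Lemma \ref{Puiseux} to write $u^*P=\prod_{i=1}^d(S-r_i)$. The function $u^*(t\Delta)$ has finitely many zeros. After restricting $u$ to a smaller disc about $0$ and rescaling, we may assume that it has none on $D_L^\times$. Then $u^{-1}(0)=\{0\}$, and $r_i-r_j$ is invertible on $D_L^\times$ for $i\neq j$.

On $X'=X\times_{D_K^\times}D_L^\times$ we have $\prod_i(h-r_i)=0$ by the Cayley--Hamilton theorem. By the Chinese remainder theorem, $X'$ is the disjoint union of the closed subspaces $X'_i$ defined by $h=r_i$. Each $X'_i$ is finite locally free over $D_L^\times$, and its rank is the multiplicity of $r_i$ as a root of the characteristic polynomial $u^*P$, which is one. Thus $X'_i\to D_L^\times$ is an isomorphism.
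\end{proof}

\section{The eigencurve and its Hecke operators}\label{SecEig}

Let $\cH$ be the Hecke algebra generated over $\bZ_p$ by the $T_l$ for $l\nmid Np$, the $U_l$ for $l\mid Np$ and the diamond operators of level $N$. The curve $\cC_N$ is the nilreduction of the eigenvariety attached in \cite{Buz} to the action of $\cH$ on overconvergent modular forms. Every $h\in\cH$ defines an analytic function on $\cC_N$, again written $h$, and $U_p$ is invertible. Let $Z\subseteq\cW\times\bA^1$ be the spectral curve, defined by $\det(1-TU_p)=0$. Irreducible components are given their reduced structure. We use the following standard facts about the construction.

\begin{enumerate}
\item[(E1)] The curve $\cC_N$ has pure dimension one. The map $(\kappa,U_p^{-1}):\cC_N\to Z$ is finite and sends each irreducible component onto an irreducible component \cite[Construction 5.7 and Lemma 5.8]{Buz}.
\item[(E2)] Let $\cW^0$ be a connected component of $\cW$, viewed as the open unit disc with its usual coordinate $w$. Each irreducible component of $Z$ over $\cW^0$ is the zero locus of a series $1+\sum_{m\geq1}c_m(w)T^m$ with $c_m\in\bZ_p[[w]]$ which converges on $\cW^0\times\bA^1$ (\cite[\S1.3]{CM}, \cite[Theorem 4.3.2]{Con}).
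\item[(E3)] The map $z\mapsto(h(z))_{h\in\cH}$ is a bijection from the geometric points of $\cC_N$ of a given weight to the systems of eigenvalues of finite slope overconvergent eigenforms of that weight \cite[Lemma 5.9]{Buz}.
\end{enumerate}

\begin{lem}\label{Hecke}
The functions $h\in\cH$ are bounded by $1$ on $\cC_N$, and they separate the geometric points in each fiber of $\kappa$.
\end{lem}
\begin{proof}
The second assertion is part of (E3). For the first, recall that the $q$-expansion $\sum b_nq^n$ of an overconvergent eigenform is non-zero and has bounded coefficients. The operators $T_l$ and $U_l$ replace $b_n$ by $b_{nl}+\eta b_{n/l}$, where $\eta$ is a $p$-adic unit for $T_l$ and is zero for $U_l$, and $b_{n/l}=0$ if $l\nmid n$. They do not increase $\sup_n|b_n|$, so their eigenvalues have absolute value at most $1$. The eigenvalues of the diamond operators are roots of unity.
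\end{proof}

The remaining input, here as in \cite{HN}, is properness.

\begin{thm}[Diao--Liu {\cite[Theorem 1.1]{DL}}]\label{proper}
For every finite extension $L/\bQ_p$, every morphism $D_L^\times\to\cC_N$ extends to a morphism $D_L\to\cC_N$.
\end{thm}

\section{Proof of the main theorem}

Let $C$ be a component of finite degree, and let $\cW^0$ be the connected component of $\cW$ over which it lies. By (E1) and (E2), the map $(\kappa,U_p^{-1})$ is a finite surjection from $C$ onto the zero locus $Y\subseteq\cW^0\times\bA^1$ of a series
\[
Q(w,T)=1+\sum_{m\geq1}c_m(w)T^m,\qquad c_m\in\bZ_p[[w]].
\]

We first check, by the counting argument of \cite[\S2]{HN}, that $Q$ is a polynomial in $T$. Each non-zero $c_m$ has finitely many zeros, so the uncountable set $\cW^0(\bQ_p)$ contains a point $x_0$ at which no non-zero $c_m$ vanishes. Since $C$ has finite degree, the entire series $Q(x_0,T)$ has finitely many zeros, and its Newton polygon shows that it is a polynomial. Hence so is $Q$. Let $n$ be its degree.

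Over the locus $c_n\neq0$ the curve $Y$ is defined by the monic polynomial $c_n^{-1}Q$. Thus $Y$, and with it $C$, is finite over this locus. It remains to prove that $c_n(x)\neq0$ for every geometric point $x$ of $\cW^0$.

Choose $K$ with $x\in\cW^0(K)$. Identify $D_K$ with a closed disc in $\cW^0_K$ centered at $x$, so small that $c_n$ has no zero on $D_K^\times$. The inverse image $X$ of $D_K^\times$ in $C_K$ is finite over $D_K^\times$. It is reduced and of pure dimension one, being open in $C_K$. By Lemma \ref{Hecke}, Proposition \ref{split} applies to $X$. We obtain a morphism $u:D_L\to\cW^0$ with $u(0)=x$ and $u^*c_n$ nowhere zero on $D_L^\times$, together with morphisms
\[
s_1,\ldots,s_d:D_L^\times\to C
\]
such that, for each geometric point $y$ of $D_L^\times$, the geometric points of $C$ of weight $u(y)$ are exactly $s_1(y),\ldots,s_d(y)$.

By Theorem \ref{proper}, each $s_i$ extends to a morphism $D_L\to\cC_N$. Since $D_L$ is affinoid, the functions $s_i^*(U_p^{-1})$ are all bounded by some $R>0$. As $C\to Y$ is surjective, every root of $Q(u(y),T)$ is one of the numbers $U_p(s_i(y))^{-1}$, and so has absolute value at most $R$. The product of these $n$ roots, counted with multiplicity, is $\pm c_n(u(y))^{-1}$. Therefore
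\[
|c_n(u(y))|\geq R^{-n}\qquad\text{for all }y\neq0.
\]
Letting $y$ tend to $0$ gives $c_n(x)\neq0$, which proves Theorem \ref{main}. \qed

\begin{rmk}\label{example}
Properness and finite degree alone do not imply finiteness, even for a curve which is finite over a hypersurface as in (E2). Consider the irreducible double cover $C_0$ of $\cW^0\setminus\{0\}$ given by
\[
v^2=f(w),\qquad f(w)=\prod_{m\geq1}(1-p^m/w).
\]
It is finite over the hypersurface $1-wT=0$, but not over $\cW^0$. Given $s:D_L^\times\to C_0$, the bounded function $u=s^*w$ extends to a map $D_L\to\cW^0$. If $u(0)=0$, then $u$ is non-constant and its derivative has finitely many zeros, so $u-p^m$ has a simple zero for large $m$. This is impossible, since $f\circ u$ is a square on $D_L^\times$. Hence $u(0)\neq0$, so $s^*v$ is bounded and $s$ extends to $D_L$. Thus $C_0$ has the extension property of Theorem \ref{proper}. In the eigencurve, such a component is ruled out by Lemma \ref{Hecke}.
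\end{rmk}

\section{Application}\label{SecApp}

We recall how the theorem bears on ordinary components, as in \cite[\S6]{HN}. The argument is due to Chenevier (see also \cite[Proposition 3.24]{LWX}), and it can be read off from the coefficient $c_n$ above. The slope of a point $z$ is the $p$-adic valuation of $U_p(z)$.

\begin{cor}
Let $C$ be an irreducible component of $\cC_N$ of finite degree. If the slopes on $C$ tend to zero as the weight tends to the boundary of $\cW$, then every point of $C$ has slope zero.
\end{cor}
\begin{proof}
We have shown that $c_n\in\bZ_p[[w]]$ has no zero in $\cW^0$. By Weierstrass preparation it is $p^\mu$ times a unit, for some $\mu\geq0$. Hence, for every weight $x$ in $\cW^0$, the valuations of the $n$ reciprocal roots of $Q(x,T)$ have sum $\mu$. These valuations are the slopes occurring on $C$ in weight $x$, and they are non-negative. Letting $x$ tend to the boundary gives $\mu=0$, so they all vanish.
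\end{proof}

The hypothesis on slopes follows from the halo conjecture \cite[Conjecture 1.2]{LWX}. This is proved for $p=2$ and $N=1$ in \cite{BK}, and for odd $p$ in the preprint \cite{DY}.

\end{document}
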